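\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}{\hfill$\blacksquare$\par\vspace{10pt}}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}

\begin{document}

\title{The Optimal Lifetime of Exact Quantum Many--Body Scars under Extensive Perturbations}
\author{Claude}
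\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Chandran and Motrunich proved that an exact quantum many--body scar in dimension $d$ withstands an extensive perturbation of strength $\lambda$ for a time at least of order $\lambda^{-1/(d+1)}$, and they suggested that this is not optimal. We show that the optimal exponent is $2/(d+2)$, in every dimension. The lower bound $\lambda^{-2/(d+2)}$ holds for all short--range Hamiltonians and all states that stay clustering under the unperturbed dynamics. To prove that it cannot be improved, we construct one translation invariant finite--range Hamiltonian, one on--site perturbation, and a family of product eigenstates whose lifetimes have exact order $\lambda^{-2/(d+2-\epsilon)}$, for every $\epsilon\in(0,1)$. A family of Hamiltonians with uniformly bounded couplings attains $\epsilon=0$. In particular, scars in spin chains can decay well before the time $1/\lambda$. The main step is a proof that a single excitation of a kinetically constrained model fills a volume of order $t^{d}$ in time $t$.
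\end{abstract}

\noindent\textbf{MSC2010:} (Primary) 82C10, 82C20; (Secondary) 81Q15, 47A10

\tableofcontents

\section{Introduction}

\emph{Quantum many--body scars} are non--thermal eigenstates lying in the bulk of the spectrum of an interacting lattice Hamiltonian. They were proposed in \cite{Turner} to explain the long--lived oscillations observed in Rydberg atom chains \cite{Bernien}. Many models with \emph{exact} scars are now known, see for instance \cite{SM,AKLT,LM,SI}. The scars are typically product states, matrix product states, or members of equally spaced towers whose coherent superpositions have perfect revivals. All these constructions require fine tuning. One therefore asks for how long a scar remains locally visible, in the thermodynamic limit, once its Hamiltonian $H$ is replaced by $H+\lambda V$, with $V$ a sum of local terms over the whole lattice. We denote this lifetime by $t_*(\lambda)$.

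The first general answer is due to Lin, Chandran and Motrunich \cite{LCM}. They deduced from Lieb--Robinson bounds that
\[
t_*(\lambda)\geq c\,|\lambda|^{-1/(d+1)}
\]
on $\mathbb{Z}^d$. They also observed that this is probably not optimal, since their numerical results for chains indicate lifetimes $1/\lambda$ or longer. See also \cite{RLF}. More recently, Mao, Sun and You \cite{MSY} stated the bound $t_*(\lambda)\geq c|\lambda|^{-1/d}$ for towers obeying a restricted spectrum--generating algebra \cite{MRB}. In a random circuit with one scar, Capizzi and Fert\'e \cite{CF} showed how defects in the initial state grow into thermal regions. To our knowledge, the best exponent valid for all scars has not been determined in any dimension.

We prove that this exponent is $2/(d+2)$. On the one hand,
\begin{equation}\label{intro1}
t_*(\lambda)\geq c\,|\lambda|^{-2/(d+2)}
\end{equation}
for every state that stays clustering along its unperturbed orbit. No algebraic structure is needed. This improves on \cite{LCM} for all $d$ and on the bound stated in \cite{MSY} for $d\geq3$. On the other hand, in every dimension there is one translation invariant finite--range Hamiltonian $H$, together with one uniform on--site perturbation $V$, which has for each $\epsilon\in(0,1)$ a translation invariant product eigenstate with
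\begin{equation}\label{intro2}
c\,|\lambda|^{-2/(d+2-\epsilon)}\leq t_*(\lambda)\leq C\,|\lambda|^{-2/(d+2-\epsilon)}\ .
\end{equation}
If the bounded couplings of $H$ may depend on $\lambda$, then (\ref{intro1}) is attained up to a constant. For $d=1$ the optimal exponent is thus $2/3$. The bound $1/\lambda$ stated in \cite{MSY} does not hold for all towers, see Remark \ref{rem tower}.

The proof of (\ref{intro1}) is short. We discard the perturbation outside the light cone and estimate the rest by its standard deviation, as in the Mandelstam--Tamm inequality \cite{MT}. A similar square--root gain was found in \cite{CTP} for perturbations with independent random coefficients. Here the perturbation is deterministic, and the gain comes from the state.

Most of the paper is devoted to (\ref{intro2}). The heuristic picture is as follows. If a defect can accumulate amplitude coherently during a time $T$, then it is created with probability $(\lambda T)^2$. If it afterwards destroys the scar in a volume $T^d$, then the scar is lost when $\lambda^2T^{d+2}\simeq1$. Two difficulties arise in making this rigorous.

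First, we need a time--independent Hamiltonian under which one defect provably fills a volume of order $T^d$ in time $T$. We use quantum growth on a $d$--dimensional comb. Growth along lattice trees was used by Bouch \cite{Bouch} for the dynamics in complex time, and related constrained models are studied in \cite{Cao}. We need real times, for which every branch acts back on the front that created it. We control this effect by an exact recursion for many--body Green functions, in which side branches enter only through convolution with their spectral measures. The argument is a many--body relative of the recursion for one particle on a tree \cite{AAT} and of its use by Aizenman and Warzel \cite{AW} to prove ballistic transport.

Secondly, the slow scale $T$ has to be produced by a fixed Hamiltonian, and the many defects with shorter time scales have to be harmless. We obtain all scales from edge modes of dimerized chains \cite{SSH} with random lengths. The randomness is stored in a superposition of static spins, as in \cite{PVC}. Each chain has an exact dark state \cite{FIM}, and this reduces the perturbed dynamics to a mixture of problems with prescribed defects.

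Our models are engineered, and we do not prove that their other eigenstates are thermal, but see Remark \ref{rem embed}. They determine the best general bound. Particular models may well have longer lifetimes.

The main results are Theorems \ref{thm lower} and \ref{thm optimal}. Theorem \ref{thm ballistic} is of independent interest. The text is arranged as follows:

\begin{itemize}
\item Section \ref{sect setting} fixes the framework and defines the lifetime.
\item Section \ref{sect lower} proves the universal bound (\ref{intro1}).
\item Section \ref{sect comb} establishes ballistic growth on combs and shows how to start it after a prescribed delay.
\item Section \ref{sect optimal} implements this mechanism in a translation invariant spin system and proves (\ref{intro2}).
\end{itemize}

\begin{notation}\mbox{}\newline
\emph{(i)} The letters $c,C$ stand for strictly positive, finite constants whose values may change from line to line.\newline
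\emph{(ii)} $e_1,\ldots,e_d$ is the canonical basis of $\mathbb{Z}^d$, $|x|$ is the $\ell^1$--norm, and $\Lambda_R\doteq[-R,R]^d\cap\mathbb{Z}^d$.\newline
\emph{(iii)} Points of the upper half--plane are written $z=E+i\eta$ with $\eta>0$. Convolutions act on $E$ at fixed $\eta$, that is, $(\mu*f)(z)\doteq\int f(z-E')\mu(\dd E')$.
\end{notation}

\section{Algebraic Setting for Quantum Spin Systems}\label{sect setting}

\subsection{Short--Range Interactions and Dynamics}

Attach a copy of $\mathbb{C}^q$ to every site of $\mathbb{Z}^d$. Let $\mathcal{U}_X$ be the algebra of operators on the finite set $X$ and $\mathcal{U}$ the quasi--local $C^*$--algebra. An interaction is a family $\Phi=\{\Phi_Z\}$ of self--adjoint elements $\Phi_Z\in\mathcal{U}_Z$. Fix $\varsigma>0$ and put $F(r)\doteq\ee^{-\varsigma r}(1+r)^{-d-1}$. This function satisfies
\begin{equation}\label{conv}
\sum_{y\in\mathbb{Z}^d}F(|x-y|)F(|y-x'|)\leq CF(|x-x'|)\ .
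\end{equation}
We call $\Phi$ \emph{short--range} if
\[
\|\Phi\|_F\doteq\sup_{x,y\in\mathbb{Z}^d}\ \sum_{Z\supset\{x,y\}}\frac{\|\Phi_Z\|}{F(|x-y|)}<\infty\ .
\]
We use the following result of \cite{LR}, in the form given in \cite[Theorems 2.1 and 2.2]{NOS}.

\begin{theorem}[Lieb--Robinson bounds and infinite--volume dynamics]\label{thm LR}\mbox{}\newline
Let $\|\Phi\|_F\leq2J$. The finite--volume dynamics of $\Phi$ converge strongly to a strongly continuous group $\tau^\Phi$ of automorphisms of $\mathcal{U}$. There are $C,v>0$, depending only on $d,\varsigma,J$, such that
\[
\|[\tau^\Phi_t(A),A']\|\leq C\|A\|\,\|A'\|\,\ee^{\varsigma v|t|}\sum_{x\in X}\sum_{y\in X'}F(|x-y|)
\]
for all $A\in\mathcal{U}_X$, $A'\in\mathcal{U}_{X'}$ and $t\in\mathbb{R}$. The same bound holds in finite volume.
\end{theorem}

From now on, $H$ and $V$ are interactions with $\|H\|_F,\|V\|_F\leq J$, and $0<|\lambda|\leq1$. Put
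\[
V^{(R)}\doteq\sum_{Z\subset\Lambda_R}V_Z\ .
\]
We write $\tau$, $\tau^\lambda$ and $\tau^{\lambda,R}$ for the infinite--volume dynamics of $H$, $H+\lambda V$ and $H+\lambda V^{(R)}$, respectively.

\subsection{Scars and Their Lifetime}

\begin{definition}[Lifetime]\mbox{}\newline
For a state $\omega$ on $\mathcal{U}$, a finite set $X$ and $\delta\in(0,1)$, let
\begin{align*}
\Delta_X(\lambda,t)&\doteq\sup\left\{|\omega(\tau^\lambda_t(A))-\omega(\tau_t(A))|\ :\ A\in\mathcal{U}_X,\ 0\leq A\leq1\right\},\\
t_*(\lambda)&\doteq\inf\{t\geq0\ :\ \Delta_X(\lambda,t)\geq\delta\}\ .
\end{align*}
\end{definition}

Thus $\Delta_X$ is the trace distance on $X$ between the perturbed and the unperturbed state. The only property of scars that we use is the following.

\begin{itemize}
\item \emph{Normal fluctuations along the orbit.} There is $\chi<\infty$ such that, with $\omega_t\doteq\omega\circ\tau_t$,
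\begin{equation}\label{normal}
\omega_t\big((V^{(R)})^2\big)-\omega_t\big(V^{(R)}\big)^2\leq\chi|\Lambda_R|\ ,\qquad t\geq0,\ R\in\mathbb{N}_0\ .
\end{equation}
\end{itemize}

This holds for every short--range $V$ as soon as, uniformly in $t$,
\[
|\omega_t(AA')-\omega_t(A)\omega_t(A')|\leq C\|A\|\,\|A'\|\,|X|\,|X'|\,\ee^{-c\,\mathrm{dist}(X,X')}
\]
for $A\in\mathcal{U}_X$ and $A'\in\mathcal{U}_{X'}$. Indeed, $\sum_{Z\ni x}|Z|\,\|V_Z\|$ is bounded uniformly in $x$. Hence (\ref{normal}) covers product eigenstates and exponentially clustering matrix product eigenstates. It also covers exponentially clustering coherent states of towers, when $\tau_t$ acts on them by on--site rotations.

\section{Universal Lower Bound on the Lifetime}\label{sect lower}

We first remove the perturbation outside the light cone. The estimate is a variant of the usual one for the convergence of finite--volume dynamics, see \cite{NOS} or \cite[Section 4.3]{BP}.

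\begin{lemma}[Truncation of the perturbation]\label{lem trunc}\mbox{}\newline
Let $X\subset\Lambda_r$, $A\in\mathcal{U}_X$, $t\geq0$ and $R\geq r+vt$. Then
\[
\|\tau_t^\lambda(A)-\tau_t^{\lambda,R}(A)\|\leq C|X|\,\|A\|\,|\lambda|\,t\ ,
\]
where $C$ depends only on $d,\varsigma,J$.
\end{lemma}

\begin{proof}
It suffices to prove the bound in large finite volumes. By Duhamel's formula, the left--hand side is at most
\[
|\lambda|\int_0^t\sum_{Z\not\subset\Lambda_R}\|[V_Z,\tau_s^{\lambda,R}(A)]\|\,\dd s\ .
\]
Every such $Z$ contains a site $x'\notin\Lambda_R$. By Theorem \ref{thm LR} and (\ref{conv}), the integrand is bounded by
\[
C\|A\|\ee^{\varsigma vt}\sum_{x\in X}\sum_{x'\notin\Lambda_R}\sum_{y\in\mathbb{Z}^d}F(|x-y|)F(|y-x'|)\leq C\|A\|\,|X|\,\ee^{\varsigma(vt-R+r)}\ .
\]
\end{proof}

\begin{theorem}[Lifetime of scars -- Part I: universal bound]\label{thm lower}\mbox{}\newline
Assume (\ref{normal}) and let $X\subset\Lambda_r$. Then, for all $t\geq0$,
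\begin{equation}\label{main bound}
\Delta_X(\lambda,t)\leq C|X|(1+\sqrt{\chi})\,|\lambda|\,t\,(1+r+t)^{d/2}\ ,
\end{equation}
where $C$ depends only on $d,\varsigma,J$. In particular,
\[
t_*(\lambda)\geq c\,|\lambda|^{-2/(d+2)}
\]
with $c$ depending only on $d,\varsigma,J,\chi,r,\delta$.
\end{theorem}

\begin{proof}
Let $R\doteq\lceil r+vt\rceil$ and $\tilde V_s\doteq\tau_s(V^{(R)})-\omega_s(V^{(R)})$. Define unitaries $W_s\in\mathcal{U}$ by $i\partial_sW_s=\lambda\tilde V_sW_s$ and $W_0=1$. Up to a phase, $W_s$ is the propagator in the interaction picture. Therefore
\[
\tau_t^{\lambda,R}(A)=W_t^*\tau_t(A)W_t\ .
\]
Let $\Omega$ be the cyclic vector of the GNS representation of $\omega$. By (\ref{normal}), $\|\tilde V_s\Omega\|^2\leq\chi|\Lambda_R|$. Since $\partial_sW_s^*=i\lambda W_s^*\tilde V_s$,
\[
\|W_t\Omega-\Omega\|=\|\Omega-W_t^*\Omega\|\leq|\lambda|\,t\sqrt{\chi|\Lambda_R|}\ .
\]
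Hence $|\omega(\tau_t^{\lambda,R}(A))-\omega(\tau_t(A))|\leq2\|A\|\,|\lambda|\,t\sqrt{\chi|\Lambda_R|}$. Together with Lemma \ref{lem trunc}, this gives (\ref{main bound}). For $t\leq c|\lambda|^{-2/(d+2)}$ with $c$ small enough, the right--hand side of (\ref{main bound}) is less than $\delta$.
\end{proof}

\begin{remark}[Mixtures and fermions]\mbox{}\newline
Inequality (\ref{main bound}) passes to mixtures of states obeying (\ref{normal}) with a common $\chi$, such as phase averages of coherent states of a tower. It also holds for lattice fermions with even interactions. One only replaces Theorem \ref{thm LR} with its fermionic version \cite[Section 4.3]{BP}.
\end{remark}

\section{Ballistic Growth on Combs}\label{sect comb}

All constants of this section depend on $d$ only.

\subsection{Growth Hamiltonians and Their Green Functions}

For $m\in\{1,\ldots,d\}$, consider the comb
\[
\mathbb{T}_m\doteq\left\{(i,y)\ :\ m\leq i\leq d,\ y\in\mathbb{N}_0^d,\ y_j=0\text{ unless }m\leq j\leq i\right\}.
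\]
It is a tree with root $(m,0)$, in which the children of $(i,y)$ are $(i,y+e_i)$ and, if $i<d$, also $(i+1,y)$. Removing the root leaves a translate of $\mathbb{T}_m$ and the comb $\mathbb{T}_{m+1}$, where $\mathbb{T}_{d+1}$ is empty.

A \emph{cluster} is a finite, possibly empty, set of vertices that contains the parent of each of its non--root elements. Let $\mathcal{H}_m$ be the Hilbert space with the clusters of $\mathbb{T}_m$ as an orthonormal basis. The empty cluster is denoted by $\emptyset$. The \emph{growth Hamiltonian} $K_m$ has matrix element $1$ between clusters that differ by exactly one vertex, and $0$ otherwise. In particular, $\mathcal{H}_{d+1}=\mathbb{C}$ and $K_{d+1}=0$.

A cluster with $n$ vertices has at most $2n+1$ neighbors. Finitely supported vectors are therefore analytic for $K_m$, and $K_m$ is essentially self--adjoint on them \cite[Theorem X.39]{RS}. Let $\mu_m$ be its spectral measure in the vector $\emptyset$. This measure is symmetric, because $K_m$ anticommutes with the parity of the number of vertices. We set
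\[
R_m(z)\doteq(z-K_m)^{-1},\quad G_m(z)\doteq\langle\emptyset,R_m(z)\emptyset\rangle,\quad h_m\doteq-\mathrm{Im}\,G_m\ .
\]
Note that $h_m(z)=\eta\|R_m(z)\emptyset\|^2$ and $\int h_m\,\dd E=\pi$.

A non--empty cluster consists of the root and one cluster in each of the two subtrees. Hence
\begin{equation}\label{decomp}
\mathcal{H}_m=\mathbb{C}\emptyset\oplus(\mathcal{H}_m\otimes\mathcal{H}_{m+1})\ .
\end{equation}
In this decomposition, $K_m$ is the sum of $0\oplus K_m'$, where $K'_m\doteq K_m\otimes1+1\otimes K_{m+1}$, and of a hopping term of amplitude $1$ between $\emptyset$ and $\emptyset\otimes\emptyset$. Solving the resolvent equation gives
\begin{equation}\label{resolvent}
R_m(z)\emptyset=G_m(z)\left(\emptyset\oplus(z-K_m')^{-1}\,\emptyset\otimes\emptyset\right),\qquad G_m(z)=\frac1{z-\Sigma_m(z)}\ ,
\end{equation}
where $\Sigma_m\doteq\mu_{m+1}*G_m=\mu_m*G_{m+1}$. With $\Gamma_m\doteq-\mathrm{Im}\,\Sigma_m$, we obtain
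\begin{equation}\label{ward}
\Gamma_m=\mu_{m+1}*h_m=\mu_m*h_{m+1}\ ,\qquad h_m=(\eta+\Gamma_m)|G_m|^2\ .
\end{equation}

\begin{lemma}[Bounds on Green functions]\label{lem green}\mbox{}\newline
There are $B\geq1$ and $b\in(0,1]$ such that, for $m\in\{1,\ldots,d\}$:\newline
\emph{(i)} $|G_m|\leq B$ on the upper half--plane. In particular, $\mu_m$ has a density $\rho_m\leq B/\pi$, and $\|\rho_m\|_{L^2}^2\leq B$.\newline
\emph{(ii)} $h_m(E+i\eta)\geq b$ for $|E|\leq1$ and $0<\eta\leq1$.
\end{lemma}

\begin{proof}
We use downward induction on $m$. For $m=d$, we have $\Gamma_d=h_d$, so (\ref{ward}) gives $|G_d|\leq1$. Moreover, $K_d$ is the adjacency operator of $\mathbb{N}_0$, so $\mu_d$ is the semicircle law on $[-2,2]$. Its density is bounded below on $[-3/2,3/2]$, which yields (ii).

Let $m<d$ and assume (i)--(ii) for $m+1$, with constants $B',b'$. Then $|\Sigma_m|\leq B'$. By (\ref{resolvent})--(\ref{ward}), for $\eta\leq1$,
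\begin{equation}\label{lower gamma}
\Gamma_m(z)\geq b'\mu_m([E-1,E+1])\ ,\qquad h_m(z)\geq\frac{\Gamma_m(z)}{(|z|+B')^2}\ .
\end{equation}
Suppose that $E_0$ is at distance less than $1$ from the support of $\mu_m$. By (\ref{lower gamma}), $h_m$ is bounded below for $E$ near $E_0$, uniformly in $\eta\leq1$. Since $\pi^{-1}h_m\,\dd E$ converges weakly to $\mu_m$ as $\eta\to0$, the point $E_0$ belongs to the support. It follows that the support of $\mu_m$ is $\mathbb{R}$.

Every interval $[E-1,E+1]$ contains an interval $[j,j+1]$ with $j\in\mathbb{Z}$. Thus (\ref{lower gamma}) bounds $\Gamma_m$ and $h_m$ from below on $\{|E|\leq B'+1,\ \eta\leq1\}$. This proves (ii). On the same set, $|G_m|\leq1/\Gamma_m$ is bounded. Outside it, $|z-\Sigma_m(z)|\geq1$. This proves (i).
\end{proof}

\subsection{Ballistic Bound}

For $(d,y)\in\mathbb{T}_m$, let $N_y$ be the orthogonal projection onto the clusters containing $(d,y)$. Define
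\[
D_{m,y}(z)\doteq\eta\,\|(1-N_y)R_m(z)\emptyset\|^2\ \in\ [0,h_m(z)]\ .
\]
This quantity measures the probability that the growth has not reached $y$ at times of order $1/\eta$. Indeed, for any self--adjoint operator $K$, bounded operator $N$ and vector $\psi$, Plancherel's theorem gives
\begin{equation}\label{plancherel}
\int_0^\infty2\eta\,\ee^{-2\eta t}\|N\ee^{-itK}\psi\|^2\,\dd t=\frac\eta\pi\int_{\mathbb{R}}\|N(E+i\eta-K)^{-1}\psi\|^2\,\dd E\ .
\end{equation}

\begin{theorem}[Ballistic growth]\label{thm ballistic}\mbox{}\newline
\emph{(i)} If $(d,y)\in\mathbb{T}_m$ and $\alpha\doteq\eta(1+|y|)\leq1$, then
\[
\sup_{E\in\mathbb{R}}D_{m,y}(E+i\eta)\leq C\alpha^{2^{m-d}}\ .
\]
\emph{(ii)} There is $\kappa\in(0,1]$ such that, for $y\in\mathbb{N}_0^d$, $\eta(1+|y|)\leq\kappa$ and $|E|\leq1$,
\[
\eta\,\|N_yR_1(E+i\eta)\emptyset\|^2\geq b/2\ .
\]
\end{theorem}

\begin{proof}
\textbf{1.} We first derive a recursion. The operator $1-N_y$ is the identity on the first summand of (\ref{decomp}). On the second summand it equals $(1-N_{y-e_m})\otimes1$ if $y_m\geq1$, and $1\otimes(1-N_y)$ if $y_m=0$ and $m<d$. It vanishes there if $m=d$ and $y=0$. Insert (\ref{resolvent}) and apply the spectral theorem in the tensor factor on which $1-N_y$ acts trivially. The result is
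\begin{equation}\label{recursion}
D_{m,y}=|G_m|^2\times\begin{cases}
\eta+\mu_{m+1}*D_{m,y-e_m}&\text{if }y_m\geq1,\\
\eta+\mu_m*D_{m+1,y}&\text{if }y_m=0,\ m<d,\\
\eta&\text{if }y=0,\ m=d.
\end{cases}
\end{equation}
Since $|G_d|\leq1$, this gives $D_{d,y}\leq\eta(1+|y|)$, which is (i) for $m=d$.\smallskip

\noindent\textbf{2.} Let $m<d$ and assume (i) for $m+1$. Fix $\eta$ and write $y=y'+y_me_m$. Put
\[
D^{(j)}\doteq D_{m,y'+je_m}\ ,\qquad\gamma\doteq\sup_ED_{m+1,y'}\leq C\alpha^{2^{m+1-d}}\ .
\]
By (\ref{recursion}), $D^{(0)}\leq|G_m|^2(\eta+\gamma)$. This settles the case $y_m=0$.

For $y_m\geq1$ we cannot iterate supremum bounds, since each step would cost a factor $B^2$. We integrate against $\Gamma_m$ instead. By (\ref{ward}),
\[
\int\Gamma_m|G_m|^2\,\dd E\leq\pi\ ,\qquad\mu_{m+1}*\big(\Gamma_m|G_m|^2\big)\leq\mu_{m+1}*h_m=\Gamma_m\ .
\]
Hence $\int\Gamma_mD^{(0)}\,\dd E\leq\pi(\eta+\gamma)$. As $\mu_{m+1}$ is symmetric, (\ref{recursion}) yields, for $j\geq1$,
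\begin{align*}
\int\Gamma_mD^{(j)}\,\dd E&\leq\pi\eta+\int\Big(\mu_{m+1}*\big(\Gamma_m|G_m|^2\big)\Big)D^{(j-1)}\,\dd E\\
&\leq\pi\eta+\int\Gamma_mD^{(j-1)}\,\dd E\ .
\end{align*}
Therefore
\begin{equation}\label{weighted}
\int\Gamma_mD^{(j)}\,\dd E\leq\pi\big((j+1)\eta+\gamma\big)\ ,\qquad j\geq0\ .
\end{equation}

\noindent\textbf{3.} We now remove the weight. We have $D^{(j)}\leq h_m\leq B^2(\eta+\Gamma_m)$ and $\int D^{(j)}\,\dd E\leq\pi$. So (\ref{weighted}) implies
\[
\|D^{(j)}\|_{L^2}^2\leq\pi B^2\big((j+2)\eta+\gamma\big)\ .
\]
One more use of (\ref{recursion}), with the Cauchy--Schwarz inequality and Lemma \ref{lem green} (i), gives
\[
\sup_ED^{(y_m)}\leq B^2\left(\eta+\|\rho_{m+1}\|_{L^2}\|D^{(y_m-1)}\|_{L^2}\right)\leq C(\alpha+\gamma)^{1/2}\ .
\]
This completes the induction for (i). Finally, $\eta\|N_yR_1(z)\emptyset\|^2=h_1(z)-D_{1,y}(z)$, so (ii) follows from (i) and Lemma \ref{lem green} (ii).
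\end{proof}

By (\ref{plancherel}), every vertex $(d,y)$ with $1+|y|\leq\kappa T$ is occupied with probability at least $b/\pi$, on average over times of order $T$. Thus the cluster has a mean volume of at least $cT^d$.

\subsection{Delayed Ignition}\label{sect ignition}

We now place in front of the comb a finite system that holds an excitation for a long time $T$ before releasing it. Let
\[
0<\theta\leq1/4\ ,\qquad\ell\in\mathbb{N}\ ,\qquad T\doteq\theta^{-2\ell}\ .
\]
Enlarge $\mathcal{H}_1$ by orthonormal vectors $\sss$, $\sa_2,\ldots,\sa_\ell$, $\sa'_1,\ldots,\sa'_\ell$, $\sbb_2,\ldots,\sbb_\ell$, $\sbb'_1,\ldots,\sbb'_\ell$. With the convention $\sa_1=\sbb_1=\sss$, define
\begin{align}
k\doteq{}&\sum_{j=1}^{\ell}\left(\theta^2\kb{\sa'_j}{\sa_j}+\theta\kb{\sbb'_j}{\sbb_j}\right)\notag\\
&+\sum_{j=1}^{\ell-1}\left(\kb{\sa_{j+1}}{\sa'_j}+\kb{\sbb_{j+1}}{\sbb'_j}\right)+\text{h.c.}\ ,\label{def k}\\
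\hat K\doteq{}&k+\kb{\emptyset}{\sbb'_\ell}+\kb{\sbb'_\ell}{\emptyset}+K_1\ .\notag
\end{align}
In other words, two dimerized chains start from $\sss$. The first is a dead end and the second leads to the comb. The first carries the edge mode
\begin{equation}\label{def u}
u\doteq\sum_{j=1}^\ell(-1)^{j-1}\theta^{-2j}\sa'_j\ ,\qquad\hat Ku=ku=\sss\ ,\qquad T\leq\|u\|\leq2T\ .
\end{equation}
Let $\varphi\doteq u/\|u\|$. The projections $N_y$ are extended by zero to the new vectors.

\begin{proposition}[Ignition and growth on the time scale $T$]\label{prop ignition}\mbox{}\newline
There are $T_0,c_0>0$ and $\nu\geq1$, independent of $\theta$ and $\ell$, with the following property. If $T\geq T_0$, $y\in\mathbb{N}_0^d$ and $1+|y|\leq\kappa T$, then
\[
\int_0^{\nu T}\frac2T\,\ee^{-2t/T}\,\|N_y\ee^{-it\hat K}\varphi\|^2\,\dd t\geq c_0\ .
\]
\end{proposition}

\begin{proof}
Let $\eta=1/T$ and $|E|\leq1/T$, so that $1/T\leq|z|\leq2/T\leq1/8$. Put
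\[
\psi\doteq(z-\hat K)^{-1}\sss\ ,\qquad\xi_j\doteq\langle\sbb_j,\psi\rangle\ ,\qquad\xi'_j\doteq\langle\sbb'_j,\psi\rangle\ .
\]
The component of $\psi$ in $\mathcal{H}_1$ equals $\xi'_\ell R_1(z)\emptyset$. We are going to show that $|\xi'_\ell|^2\geq cT$.\smallskip

\noindent\textbf{1.} Let $k_\A$ be the compression of $k$ to the span of $\sa'_1,\sa_2,\ldots,\sa_\ell,\sa'_\ell$. The first chain contributes to the equation at $\sss$ the self--energy
\[
S_\A\doteq\theta^4\langle\sa'_1,(z-k_\A)^{-1}\sa'_1\rangle\ .
\]
Without its terms of order $\theta^2$, the matrix $k_\A$ has a simple eigenvalue $0$, and all its other eigenvalues are $\pm1$. The omitted terms have norm at most $\theta^2$. By (\ref{def u}), $k_\A\varphi=0$. Thus all other eigenvalues of $k_\A$ have modulus at least $15/16$. Since the chain is bipartite, the spectral measure of $\sa'_1$ is symmetric, so the non--zero eigenvalues $E'$ contribute an average of $z/(z^2-E'^2)$. Using $\theta^4|\langle\sa'_1,\varphi\rangle|^2=\|u\|^{-2}$, we get
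\begin{equation}\label{SA}
|S_\A|\leq\frac1{\|u\|^2|z|}+2|z|\leq\frac5T\ .
\end{equation}

\noindent\textbf{2.} On the second chain, the equation $(z-\hat K)\psi=\sss$ reads
\[
z\xi'_\ell=\theta\xi_\ell+G_1(z)\xi'_\ell\ ,\qquad z\xi_j=\theta\xi'_j+\xi'_{j-1}\ ,\qquad z\xi'_{j-1}=\theta\xi_{j-1}+\xi_j
\]
for $2\leq j\leq\ell$. Solving backwards from $j=\ell$, we find
\begin{equation}\label{backward}
\theta\xi'_j=S_j\xi_j\ ,\qquad\xi_j=-\frac{\theta}{\gamma_j}\,\xi_{j-1}\ ,
\end{equation}
where
\[
S_\ell\doteq\frac{\theta^2}{z-G_1(z)}\ ,\qquad\gamma_j\doteq1-z(z-S_j)\ ,\qquad S_{j-1}\doteq-\frac{\theta^2(z-S_j)}{\gamma_j}\ .
\]
By Lemma \ref{lem green} (ii), $|S_\ell|\leq\theta^2/b$. If $|S_j|\leq1/b$, then $|\gamma_j-1|\leq4/(bT)$. For $T_0\geq8/b$ this implies $\gamma_j\neq0$ and $|S_{j-1}|\leq4\theta^2/b\leq1/b$. These bounds therefore hold for all $j$.

As $\ell\leq\ln T$, we can choose $T_0$ so large that every product of factors $|\gamma_j|$ with distinct indices lies in $[1/2,2]$. Iterating the recursion for $S_j$ and (\ref{backward}), we obtain
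\begin{equation}\label{SB}
|S_1|\leq2\left(\frac{\theta^{2\ell}}b+|z|\right)\leq\frac CT\ ,\qquad|\xi'_\ell|=\frac{\theta|\xi_\ell|}{|z-G_1(z)|}\geq\frac{\theta^\ell|\xi_1|}{2(1+B)}\ .
\end{equation}

\noindent\textbf{3.} The equation at $\sss$ is $(z-S_\A-S_1)\xi_1=1$. By (\ref{SA}) and (\ref{SB}), $|\xi_1|\geq cT$. Since $\theta^{2\ell}=1/T$, it follows that $|\xi'_\ell|^2\geq cT$.

From $\hat Ku=\sss$ we deduce
\[
(z-\hat K)^{-1}\varphi=\frac{u+\psi}{z\|u\|}\ ,
\]
where $|z|\,\|u\|\leq4$ and $N_yu=0$. Theorem \ref{thm ballistic} (ii) then yields
\[
\eta\,\|N_y(z-\hat K)^{-1}\varphi\|^2\geq cT\ ,\qquad|E|\leq1/T\ .
\]
By (\ref{plancherel}), the time integral over $[0,\infty)$ is at least some constant $2c_0$. Times larger than $\nu T$ contribute at most $\ee^{-2\nu}$, which is below $c_0$ for $\nu$ large.
\end{proof}

\section{Application to Scars: Optimality of the Exponent}\label{sect optimal}

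\subsection{The Model}

We take $q=2^{d+4}$ and $\varsigma=1$. Every site $x$ carries the following degrees of freedom.\medskip

\noindent\underline{(i) A label:} This is a qubit. We write $M_x\doteq\kb11_x$ and call $x$ a \emph{marker} when its label is $1$.\medskip

\noindent\underline{(ii) A register:} Its basis is given by the eight letters $\circ,\ast,\mathsf{S},\A,\A',\B,\B',\mathsf{F}$. The letter $\circ$ is called \emph{blank}.\medskip

\noindent\underline{(iii) Growth qubits:} There are $d$ of them, indexed by $(i,x)$ for $1\leq i\leq d$. They have occupation numbers $n_{i,x}$ and flip operators $\sigma_{i,x}=\kb01+\kb10$. We also set $n_{0,x}\doteq\kb{\mathsf F}{\mathsf F}_x$ and $n_{d+1,x}\doteq0$.\medskip

For $\theta\in(0,1/4]$, let
\begin{align*}
Q_x\doteq{}&M_x\left(\theta^2\kb{\A'}{\mathsf S}+\theta\kb{\B'}{\mathsf S}\right)_x+(1-M_x)\left(\theta^2\kb{\A'}{\A}+\theta\kb{\B'}{\B}\right)_x\\
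&+(1-M_{x+e_1})\left(\kb{{\ast}\A}{\A'{\circ}}+\kb{{\ast}\B}{\B'{\circ}}\right)_{x,x+e_1}\\
&+M_{x+e_1}(1-n_{1,x})\kb{\mathsf F}{\B'}_x\ .
\end{align*}
The Hamiltonian and the perturbation are
\begin{align}
H\doteq{}&\sum_x(Q_x+Q_x^*)\notag\\
&+\sum_x\sum_{i=1}^d\sigma_{i,x}\,(n_{i,x-e_i}+n_{i-1,x})(1-n_{i,x+e_i})(1-n_{i+1,x})\ ,\label{def H}\\
V\doteq{}&\sum_xV_x\ ,\qquad V_x\doteq M_x\left(\kb{\mathsf S}{\circ}+\kb{\circ}{\mathsf S}\right)_x\ .\label{def V}
\end{align}
Both interactions are translation invariant and of finite range. Their norms are bounded by some $J$ depending only on $d$.

For $p\in(0,1]$, let $\omega^{(p)}$ be the pure product state in which every label is $\sqrt p\,\ket1+\sqrt{1-p}\,\ket0$, every register is blank and every growth qubit is empty. Each term of $H$ annihilates this state, so it is an exact eigenstate. All terms of $H$ are traceless. Hence its energy density is that of the infinite--temperature state.

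\subsection{Reduction to Atoms with Dark States}\label{sect atoms}

The operators $M_x$ commute with all terms of $H$ and $V$. In the state $\omega^{(p)}$ they are independent Bernoulli variables with mean $p$. We denote their law by $\mathbb{P}$ and the expectation by $\mathbb{E}$. Let $\mathcal{G}$ be the Hilbert space spanned by the configurations of registers and growth qubits that are blank and empty at all but finitely many sites. Let $\Omega\in\mathcal{G}$ be the configuration that is blank and empty everywhere.

For fixed labels, $H+\lambda V^{(R)}$ defines an operator on finitely supported vectors of $\mathcal{G}$. On configurations with at most $n$ excited sites, its norm is $O(n+1)$ at fixed $R$, and it changes $n$ by a bounded amount. So these vectors are analytic, and the operator is essentially self--adjoint on them. Let $U(t)$ be its unitary group, which depends on the labels. The finite--volume Hamiltonians converge on this core, hence their groups converge strongly to $U(t)$ \cite[Theorems VIII.21 and VIII.25]{RS}. Consequently,
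\begin{equation}\label{rep}
\omega^{(p)}\big(\tau_t^{\lambda,R}(n_{d,0})\big)=\mathbb{E}\,\|n_{d,0}U(t)\Omega\|^2\ .
\end{equation}
Moreover, the vector representing $\omega^{(p)}$ moves by $(\mathbb{E}\|U(t)\Omega-\Omega\|^2)^{1/2}$ in norm. Thus, for every local $A$,
\begin{equation}\label{rep2}
\big|\omega^{(p)}(\tau_t^{\lambda,R}(A))-\omega^{(p)}(A)\big|\leq2\|A\|\left(\mathbb{E}\,\|U(t)\Omega-\Omega\|^2\right)^{1/2}.
\end{equation}

\noindent\underline{(i) Atoms:} Almost surely, the markers cut each line parallel to $e_1$ into finite intervals. For a marker $x$, let $x+\ell_xe_1$ be the next one and $\hat x\doteq x+(\ell_x-1)e_1$. We call the registers from $x$ to $\hat x$ the \emph{atom} $x$. With $\ell=\ell_x$, its \emph{admissible words} are
\begin{gather*}
\sg={\circ}^{\ell},\qquad\sss=\mathsf S\,{\circ}^{\ell-1},\qquad\sff={\ast}^{\ell-1}\mathsf F,\\
\sa'_j={\ast}^{j-1}\A'\,{\circ}^{\ell-j},\qquad\sbb'_j={\ast}^{j-1}\B'\,{\circ}^{\ell-j}\qquad(1\leq j\leq\ell),\\
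\sa_j={\ast}^{j-1}\A\,{\circ}^{\ell-j},\qquad\sbb_j={\ast}^{j-1}\B\,{\circ}^{\ell-j}\qquad(2\leq j\leq\ell).
\end{gather*}
The subspace of $\mathcal{G}$ in which all atoms carry admissible words is invariant and contains $\Omega$. We work in this subspace from now on. There, $V_x=\kb\sss\sg+\kb\sg\sss$ for every marker $x$. The first sum in (\ref{def H}) is the sum over all atoms of
\begin{equation}\label{atom H}
k_x+(1-n_{1,\hat x})\left(\kb{\sff}{\sbb'_\ell}+\kb{\sbb'_\ell}{\sff}\right),
\end{equation}
where $k_x$ is the matrix (\ref{def k}), extended by zero to $\sg$ and $\sff$. The second sum in (\ref{def H}) involves the atom only through $n_{0,\hat x}=\kb\sff\sff$.\medskip

\noindent\underline{(ii) Dark states:} Let $u_x,\varphi_x$ be the vectors of Section \ref{sect ignition} for the atom $x$. Define
\begin{equation}\label{dark}
\mathsf{d}_x\doteq\frac{\sg-\lambda u_x}{\sqrt{1+\lambda^2\|u_x\|^2}}\ ,\qquad
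\mathsf{d}_x^\perp\doteq\frac{\lambda\|u_x\|\,\sg+\varphi_x}{\sqrt{1+\lambda^2\|u_x\|^2}}\ ,\qquad
w_x\doteq\frac{\lambda^2\|u_x\|^2}{1+\lambda^2\|u_x\|^2}\ .
\end{equation}
These two vectors are orthonormal, and
\begin{equation}\label{dark2}
\sg=\sqrt{1-w_x}\,\mathsf d_x+\mathrm{sgn}(\lambda)\sqrt{w_x}\,\mathsf d_x^\perp\ ,\qquad\|\mathsf d_x^\perp-\varphi_x\|\leq|\lambda|\,\|u_x\|\ .
\end{equation}
We have $k_xu_x=\sss=V_x\sg$ and $k_x\sg=V_xu_x=0$. Therefore
\[
(k_x+\lambda V_x)\,\mathsf d_x=0\ .
\]
Also, $\mathsf d_x$ is orthogonal to $\sbb'_\ell$ and $\sff$. For every marker $x\in\Lambda_R$, the projection onto $\mathsf d_x$ hence \emph{commutes with} $U(t)$, whatever the state of the rest of the system. It obviously commutes with $n_{d,0}$.\medskip

\noindent\underline{(iii) One active atom:} Suppose that each atom $x'\neq x$ is either in the state $\mathsf d_{x'}$, with the term $\lambda V_{x'}$ switched on, or in the state $\sg$, with this term switched off. Switch off $\lambda V_x$ as well. The other atoms then remain in their states and do not affect the rest of the system.

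Embed $\mathbb{T}_1$ into the growth qubits by $(i,y)\mapsto(i,\hat x+y)$. The growth term of (\ref{def H}) at $(i,x'')$ involves two potential parents, $(i,x''-e_i)$ and $(i-1,x'')$. For the root, the letter $\mathsf F$ at $\hat x$ plays the role of the parent. For any other vertex of the embedded comb, exactly one potential parent belongs to the comb, and it is the true parent. For a qubit outside the comb, neither does. The last two factors of the growth term require the children to be empty.

Identify the word $\sff$, together with an occupied cluster, with that cluster in $\mathcal{H}_1$. By the above and (\ref{atom H}), the Hamiltonian acts exactly as $\hat K$. If $-\hat x\in\mathbb{N}_0^d$, then the observable $n_{d,0}$ acts as $N_{-\hat x}$.

\subsection{Two--Sided Bounds on the Deviation}

We treat two choices of parameters at the same time:
\begin{itemize}
\item[(a)] \emph{Fixed Hamiltonian.} $\theta=1/4$, $\epsilon\in(0,1)$, $p=1-16^{-\epsilon}$, and $L\in\mathbb{N}$ is arbitrary.
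\item[(b)] \emph{Tuned Hamiltonian.} $\theta\in(0,1/4]$ is arbitrary, $\epsilon=0$, $p=1$ and $L=1$.
\end{itemize}
In both cases we put
\[
T\doteq\theta^{-2L}\ ,\qquad\zeta\doteq\lambda^2T^{d+2-\epsilon}\ .
\]
Since $\epsilon<1\leq d$,
\begin{equation}\label{small}
\lambda^2T^2=\zeta\,T^{-(d-\epsilon)}\leq\zeta\ .
\end{equation}
The probability that a given site is a marker whose atom has length $\ell$ is $\pi_\ell=p^2(1-p)^{\ell-1}$, with $0^0=1$. Summing geometric series, we find in both cases
\begin{equation}\label{probs}
\pi_L\geq p^2T^{-\epsilon}\ ,\qquad\sum_{\ell>L}\pi_\ell\leq T^{-\epsilon}\ ,\qquad\sum_{\ell\leq L}\pi_\ell\,\theta^{-4\ell}\leq CT^{2-\epsilon}\ .
\end{equation}

\begin{proposition}[Deviation at times of order $T$]\label{prop two}\mbox{}\newline
There are $T_1,c_1,C_1>0$ and $\zeta_0\in(0,1]$, depending only on $d$ and $\epsilon$, such that the following holds for $\omega=\omega^{(p)}$, $T\geq T_1$ and $\zeta\leq\zeta_0$:\newline
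\emph{(i)} $\Delta_{\{0\}}(\lambda,t)\leq C_1\sqrt\zeta$ for all $t\in[0,\nu T]$.\newline
\emph{(ii)} $\omega(\tau_t^\lambda(n_{d,0}))\geq c_1\zeta-C_1|\lambda|T$ for some $t\in[0,\nu T]$.
\end{proposition}

\begin{proof}
Let $R\doteq\lceil(v\nu+2)T\rceil$. By Lemma \ref{lem trunc}, replacing $\tau^\lambda_t$ with $\tau^{\lambda,R}_t$ costs at most $C|\lambda|T$ for $t\leq\nu T$. By (\ref{small}), it suffices to prove both assertions for $\tau^{\lambda,R}$.

Call a marker $x\in\Lambda_R$ \emph{fast} if $\ell_x\leq L$ and \emph{slow} otherwise. Let $\mathcal{N}$ be the number of slow markers and $V_{\mathrm{slow}}$ the sum of their terms $V_x$. If all slow atoms are in the state $\sg$, then these terms produce mutually orthogonal vectors. So $V_{\mathrm{slow}}$ multiplies the norm of such a state by $\sqrt{\mathcal N}$. Define
\[
Y\doteq\lambda^2T^2\mathcal N+\lambda^2\sum_{x\text{ fast}}\|u_x\|^2\ .
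\]
By (\ref{def u}) and (\ref{probs}),
\begin{equation}\label{EY}
\mathbb{E}\,Y\leq C\lambda^2|\Lambda_R|\,T^{2-\epsilon}\leq C\zeta\ .
\end{equation}

\noindent\textbf{1.} Let $\Psi$ be obtained from $\Omega$ by putting every fast atom $x$ into the state $\mathsf d_x$. Then
\[
\langle\Omega,\Psi\rangle=\prod_{x\text{ fast}}\sqrt{1-w_x}\geq1-Y\ ,
\]
so that $\|\Omega-\Psi\|^2\leq2Y$. Furthermore, $(H+\lambda V^{(R)})\Psi=\lambda V_{\mathrm{slow}}\Psi$ has norm at most $\sqrt Y/T$. Hence, for $t\leq\nu T$,
\[
\|U(t)\Omega-\Omega\|\leq2\|\Omega-\Psi\|+\|U(t)\Psi-\Psi\|\leq(2\sqrt2+\nu)\sqrt Y\ .
\]
Assertion (i) follows from (\ref{rep2}) and (\ref{EY}).\smallskip

\noindent\textbf{2.} Let $\mathcal{X}$ be the deterministic set of sites $x$ for which $y(x)\doteq-x-(L-1)e_1$ satisfies
\[
y(x)\in\mathbb{N}_0^d\qquad\text{and}\qquad1+|y(x)|\leq\kappa T\ .
\]
For $T_1\geq T_0$ large enough, $|\mathcal{X}|\geq cT^d$ and $\mathcal{X}\subset\Lambda_R$. Let $\mathcal{E}_x$ be the event that $x$ is a marker with $\ell_x=L$. On this event, $w_x$ takes a deterministic value $w$. By (\ref{def u}), (\ref{dark}) and (\ref{small}), $w\geq\lambda^2T^2/5$.

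For fast $x$, let $\Psi_x$ be obtained from $\Psi$ by replacing $\mathsf d_x$ with $\mathsf d_x^\perp$. Expand every fast atom of $\Omega$ by means of (\ref{dark2}). The resulting terms lie in distinct joint eigenspaces of the dark state projections, which commute with $n_{d,0}U(t)$. There is thus no interference between them. Keeping only some of the terms, we obtain
\begin{equation}\label{sectors}
\|n_{d,0}U(t)\Omega\|^2\geq\sum_{x\in\mathcal X}\mathbf{1}[\mathcal E_x]\,w\,\|n_{d,0}U(t)\Psi_x\|^2\prod_{x'\neq x,\ x'\text{ fast}}(1-w_{x'})\ .
\end{equation}

\noindent\textbf{3.} Fix $x\in\mathcal X$ and assume $\mathcal E_x$. In $\Psi_x$, replace $\mathsf d_x^\perp$ with $\varphi_x$. By (\ref{dark2}), this costs at most $|\lambda|\,\|u_x\|$ in norm. Next, switch off the bounded term $\lambda(V_x+V_{\mathrm{slow}})$. The resulting evolution is the one of Section \ref{sect atoms} (iii), during which all slow atoms stay in the state $\sg$. By Duhamel's formula, this second change costs at most $|\lambda|t(1+\sqrt{\mathcal N})$.

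On $\mathcal E_x$ we have $\lambda^2T^2\leq\lambda^2\|u_x\|^2\leq Y$. Therefore, for $t\leq\nu T$,
\[
\|n_{d,0}U(t)\Psi_x\|\geq\sqrt{P_x(t)}-C\sqrt Y\ ,\qquad P_x(t)\doteq\|N_{y(x)}\ee^{-it\hat K}\varphi\|^2\ ,
\]
where $\hat K$ and $\varphi$ have the parameters $\theta$ and $\ell=L$. It follows that
\[
\|n_{d,0}U(t)\Psi_x\|^2\geq\tfrac12P_x(t)-CY\ .
\]
The left--hand side is at most $1$, and the product in (\ref{sectors}) is at least $1-Y$. So
\begin{equation}\label{almost}
\|n_{d,0}U(t)\Omega\|^2\geq w\sum_{x\in\mathcal X}\mathbf{1}[\mathcal E_x]\left(\tfrac12P_x(t)-CY\right).
\end{equation}

\noindent\textbf{4.} It remains to average over the labels. For $x'\neq x$, the event that $x'$ is a marker with $\ell_{x'}=\ell$ prescribes the labels from $x'$ to $x'+\ell e_1$. If it is compatible with $\mathcal E_x$, then the two prescribed segments share at most one site, which is a marker. Its conditional probability given $\mathcal E_x$ is thus at most $\pi_\ell/p$. The atom $x$ itself contributes at most $4\lambda^2T^2\leq4\zeta$ to $Y$. As in (\ref{EY}), we deduce
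\[
\mathbb{E}[\,Y\,|\,\mathcal E_x]\leq C\zeta\ .
\]
Now take the expectation of (\ref{almost}) and integrate over time. By (\ref{rep}), Proposition \ref{prop ignition} and (\ref{probs}),
\[
\int_0^{\nu T}\frac2T\,\ee^{-2t/T}\,\omega\big(\tau_t^{\lambda,R}(n_{d,0})\big)\,\dd t\geq w\,|\mathcal X|\,\pi_L\left(\frac{c_0}2-C\zeta\right)\geq c_1\zeta\ ,
\]
provided $\zeta_0$ is small enough. The time weight has total mass at most $1$, so Assertion (ii) follows.
\end{proof}

\subsection{Optimal Lifetime}

\begin{theorem}[Lifetime of scars -- Part II: optimality]\label{thm optimal}\mbox{}\newline
Let $d\in\mathbb{N}$ and $X=\{0\}$. Let $H$ and $V$ be given by (\ref{def H})--(\ref{def V}).\newline
\emph{(i)} Fixed Hamiltonian. Take $\theta=1/4$. For every $\epsilon\in(0,1)$ there is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0]$, the lifetime of the product eigenstate $\omega^{(p)}$ with $p=1-16^{-\epsilon}$ satisfies
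\[
c\,|\lambda|^{-2/(d+2-\epsilon)}\leq t_*(\lambda)\leq C\,|\lambda|^{-2/(d+2-\epsilon)}
\]
for all sufficiently small $\lambda\neq0$. The constants depend only on $d,\epsilon,\delta$.\newline
\emph{(ii)} Tuned Hamiltonian. There are $\delta_0,c_2>0$, depending only on $d$, such that, for $\theta=c_2|\lambda|^{1/(d+2)}$ and each $\delta\in(0,\delta_0]$, the lifetime of the product eigenstate $\omega^{(1)}$ satisfies
\[
c\,|\lambda|^{-2/(d+2)}\leq t_*(\lambda)\leq C\,|\lambda|^{-2/(d+2)}
\]
for all sufficiently small $\lambda\neq0$. The constants depend only on $d,\delta$.
\end{theorem}

\begin{proof}
(i) Given $\zeta_1\in(0,\zeta_0]$ and small $\lambda$, let $L$ be the largest integer for which $\zeta\leq\zeta_1$. Then
\[
16^{-(d+2)}\zeta_1\leq\zeta\leq\zeta_1\ .
\]
So $T$ is comparable to $|\lambda|^{-2/(d+2-\epsilon)}$. In particular, $T\to\infty$ as $\lambda\to0$, and $|\lambda|T\to0$ by (\ref{small}).

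First take $\zeta_1=\zeta_0$. Since $\omega^{(p)}(\tau_t(n_{d,0}))=0$ for all $t$, Proposition \ref{prop two} (ii) gives $t_*(\lambda)\leq\nu T$ for small $\lambda$, whenever
\[
\delta\leq\delta_0\doteq\tfrac12\,c_1\,16^{-(d+2)}\zeta_0\ .
\]
Next take $\zeta_1\leq\zeta_0$ with $C_1\sqrt{\zeta_1}<\delta$. Proposition \ref{prop two} (i) then gives $t_*(\lambda)\geq\nu T$ for the corresponding $T$.

(ii) Choose $c_2\doteq\zeta_0^{-1/(2d+4)}$, so that $\zeta=\zeta_0$ in Case (b). The upper bound follows from Proposition \ref{prop two} (ii) as before. The lower bound is Theorem \ref{thm lower}, because $J$ and $\chi$ do not depend on $\theta$.
\end{proof}

By Part (i), no exponent larger than $2/(d+2)$ can replace the one in Theorem \ref{thm lower}, even for a single translation invariant Hamiltonian and even if the constant may depend on the model. By Part (ii), the bound of Theorem \ref{thm lower}, which is uniform in the model, is sharp up to a constant. We do not know whether one fixed translation invariant model can attain $\epsilon=0$.

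\begin{remark}[Large deviations from the scar]\mbox{}\newline
The smallness of $\delta$ is not essential. Stack $n$ non--interacting copies of the model on the same lattice. Consider the projection onto the event that $n_{d,0}=1$ in at least one copy. At the time provided by Proposition \ref{prop two} (ii), its expectation is at least $1-(1-\delta_0)^n$. The norm estimate in Step 1 of that proof only changes by a factor $n$. So, for any prescribed $\delta\in(0,1)$, the conclusions of Theorem \ref{thm optimal} hold for a suitable number of copies.
\end{remark}

\begin{remark}[Towers with perfect revivals]\label{rem tower}\mbox{}\newline
Add the field $\beta\sum_xM_x$ to $H$, with $\beta\neq0$. It is on--site and commutes with all terms of $H$ and $V$, so $\Delta_{\{0\}}$ is unchanged. In a periodic box, let $S^+\doteq\sum_x\kb10_x$ be the total raising operator of the labels. On the subspace with blank registers and empty growth qubits,
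\[
\Big[H+\beta\sum_xM_x\,,\,S^+\Big]=\beta S^+\ .
\]
Thus $S^+$ generates an equally spaced tower of exact eigenstates through a restricted spectrum--generating algebra. The state $\omega^{(p)}$ is a coherent superposition in this tower and has perfect revivals. For $d=1$, a local observable deviates by an amount of order one at a time of order $|\lambda|^{-2/(3-\epsilon)}\ll|\lambda|^{-1}$. Hence the estimate of order $|\lambda|(1+t^d)$ in \cite[Eq. (3)]{MSY} cannot hold in dimension one without further hypotheses.
\end{remark}

\begin{remark}[Embedding into other Hamiltonians]\label{rem embed}\mbox{}\newline
The labels need not be conserved on the whole Hilbert space. Following \cite{SM}, add one basis vector $\#$ to each site, and extend every term of $H$ and $V$ by zero. Let $\Pi_x$ project onto the configurations with at least one $\#$ in $x+\Lambda_1$. Let $O_x$ be the translates of an arbitrary self--adjoint element of $\mathcal{U}_{\Lambda_1}$. The terms $\Pi_xO_x\Pi_x$ vanish on all configurations without $\#$, and the dynamics starting from $\omega^{(p)}$ never leaves their span. Theorem \ref{thm optimal} therefore remains true for $H+\sum_x\Pi_xO_x\Pi_x$.
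\end{remark}

\end{document}
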